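\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\tq}{\tilde{\mathbf{q}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Transition densities of affine jump-diffusions]{A short proof of the regularity of transition densities for affine jump-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Friesen, Jin, Kremer and R\"udiger on the existence and regularity of transition densities for affine processes on $\R_{\geq0}^m\times\R^n$. It rests on one differential inequality for the Riccati equations, written in polar coordinates. The argument needs only the coordinatewise Feller condition. It also shows that the density is infinitely differentiable in the starting point, up to the boundary and without further assumptions on the jumps. In the subcritical case we deduce regularity of the invariant density and convergence in total variation. The convergence is exponential if the state-independent jumps have a moment of some positive order. An example shows that the exponential bound stated by those authors under a logarithmic moment does not hold.
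\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Affine processes}

The class of affine processes, characterized by Duffie, Filipovi\'c and Schachermayer \cite{DFS}, contains both the continuous-state branching processes with immigration (CBI processes) and the processes of Ornstein--Uhlenbeck type. We work in the setting of Friesen, Jin, Kremer and R\"udiger \cite{FJKR}. Let $d=m+n\geq1$, $D=\R_{\geq0}^m\times\R^n$, $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$. Subscripts $I$ and $J$ select blocks of vectors and matrices, and conditions on an empty block are void. On $\mathbb{C}^d$ we use the bilinear form $\langle w,v\rangle=\sum_kw_kv_k$ and the Euclidean norm $\|\cdot\|$.

\begin{defn}\label{def:adm}
The parameters $(a,\alpha,b,\beta,\nu,\mu)$ are \emph{admissible} if the following hold.
\begin{enumerate}
\item[(i)] $a$ is a symmetric positive semidefinite $d\times d$-matrix that vanishes outside $J\times J$.
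\item[(ii)] $\alpha=(\alpha_i)_{i\in I}$, where $\alpha_i=(\alpha_{i,kl})$ is a symmetric positive semidefinite $d\times d$-matrix that vanishes outside $(\{i\}\cup J)\times(\{i\}\cup J)$.
\item[(iii)] $\nu$ is a measure on $D\setminus\{0\}$ that integrates $1\wedge\|\xi\|^2$ and $1\wedge\xi_i$, $i\in I$.
\item[(iv)] $\mu=(\mu_i)_{i\in I}$, where $\mu_i$ is a measure on $D\setminus\{0\}$ that integrates $\|\xi\|\wedge\|\xi\|^2$ and $\xi_k$, $k\in I\setminus\{i\}$.
\item[(v)] $b\in D$, $\beta\in\R^{d\times d}$, $\beta_{IJ}=0$, and $\beta_{ki}\geq\int\xi_k\,\mu_i(\dd\xi)$ for distinct $i,k\in I$.
\end{enumerate}
\end{defn}

On the set $\cU=\{w\in\mathbb{C}^d:\re w_I\leq0,\ \re w_J=0\}$ define
\begin{align*}
F(w)&=\langle w,aw\rangle+\langle b,w\rangle+\int\Big(\e^{\langle w,\xi\rangle}-1-\langle w_J,\xi_J\rangle\mathbf{1}_{\{\|\xi\|\leq1\}}\Big)\nu(\dd\xi),\\
R_i(w)&=\langle w,\alpha_iw\rangle+\sum_{k=1}^d\beta_{ki}w_k+\int\Big(\e^{\langle w,\xi\rangle}-1-\langle w,\xi\rangle\Big)\mu_i(\dd\xi),\qquad i\in I.
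\end{align*}

\begin{thm}[{\cite[Theorem 2.7, Proposition 6.1, Lemma 9.2]{DFS}}]\label{thm:DFS}
For admissible parameters, the generalized Riccati equations
\begin{equation}\label{eq:riccati}
\partial_t\phi=F(\psi),\qquad\partial_t\psi_i=R_i(\psi)\quad(i\in I),\qquad\psi_J(t,w)=\e^{t\beta_{JJ}^\top}w_J,
\end{equation}
with $\phi(0,w)=0$ and $\psi(0,w)=w\in\cU$, have a unique global solution with $\psi(t,w)\in\cU$. It is continuous in $(t,w)$, and there is a conservative Feller semigroup $(P_t)_{t\geq0}$ on $D$ with
\begin{equation}\label{eq:affine}
\int_D\e^{\langle w,y\rangle}P_t(x,\dd y)=\e^{\phi(t,w)+\langle x,\psi(t,w)\rangle},\qquad t\geq0,\ x\in D,\ w\in\cU.
\end{equation}
\end{thm}

The corresponding Markov process is the \emph{affine process} with these parameters. Our aim is a simpler proof of the regularity theorem of \cite{FJKR} for $P_t(x,\cdot)$. Theorem \ref{thm:DFS} is the only fact about affine processes that this proof uses. All references to \cite{FJKR} are to its arXiv version.

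\subsection{Existence and regularity of transition densities}

Put
\[
\cK=\big[a_{JJ},\,\beta_{JJ}a_{JJ},\,\dots,\,\beta_{JJ}^{n-1}a_{JJ}\big]\in\R^{n\times n^2}\qquad\text{and}\qquad\lambda_i=\frac{b_i}{\alpha_{i,ii}},\quad i\in I.
\]
Derivatives at the boundary of $D$ are one-sided, and $C_0(D)$ is the space of continuous functions that vanish at infinity.

\begin{thm}\label{thm:density}
Suppose that $\cK$ has rank $n$ and that $b_i>\alpha_{i,ii}>0$ for all $i\in I$.
\begin{enumerate}
\item[(a)] For $t>0$ and $x\in D$, the measure $P_t(x,\cdot)$ has the density
\begin{equation}\label{eq:density}
f_t(x,y)=\frac1{(2\pi)^d}\int_{\R^d}\e^{-\ii\langle y,u\rangle}\,\e^{\phi(t,\ii u)+\langle x,\psi(t,\ii u)\rangle}\,\dd u,\qquad y\in D.
\end{equation}
The map $x\mapsto f_t(x,\cdot)$ is continuous from $D$ to $L^1(D)$. In particular, $(P_t)$ is strong Feller.
\item[(b)] Let $\bq\in\N_0^d$ be arbitrary and let $\tq\in\N_0^d$ satisfy
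\begin{equation}\label{eq:index}
\tilde q_i<\lambda_i-1\qquad\text{for all }i\in I.
\end{equation}
Then $\partial_x^{\bq}\partial_y^{\tq}f_t(x,y)$ exists and is jointly continuous on $(0,\infty)\times D\times D$. It is bounded on $[t_0,t_1]\times D\times D$ whenever $0<t_0<t_1$, and it belongs to $C_0(D)$ as a function of $y$.
\end{enumerate}
\end{thm}

This contains all three parts of \cite[Theorem 1.2]{FJKR}. That theorem assumes that $\cK$ has rank $n$, that $\alpha_{i,ii}>0$, and that $p<\min_i\lambda_i-m$ for some $p\in\N_0$. It concerns derivatives with $\sum_{i\in I}(q_i+\tilde q_i)\leq p$. Under these assumptions $\lambda_i>p+1$, so our hypotheses and \eqref{eq:index} hold. For derivatives in $x_I$, \cite{FJKR} also requires $\int\|\xi\|\mu_i(\dd\xi)<\infty$ and keeps $x$ in the interior of $D$. Neither restriction is needed here, and the order of these derivatives is unlimited.

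The threshold in \eqref{eq:index} cannot be raised. If $n=0$, $\beta=0$ and there are no jumps, then $P_t(0,\cdot)$ is a product of gamma distributions with shape parameters $\lambda_i$, so its density behaves like $y_i^{\lambda_i-1}$ near $y_i=0$.

The plan of estimating \eqref{eq:affine} through the Riccati equations and then inverting the Fourier transform goes back to Filipovi\'c, Mayerhofer and Schneider \cite{FMS}, as does the treatment of the Gaussian part by a rank condition. Their Theorem 4.1 asserts $C^p$-regularity in $y$ for $p<\min_i\lambda_i-1$ when the state-dependent jumps have finite variation. Their rank condition also lets the $\alpha_i$ contribute, which we do not consider. The extension in \cite{FJKR} covers the frequency space by cones and rescales the equations by $\|u\|$. It then controls a short initial time interval by compactness and compares the real part with a scalar equation. The imaginary part is bounded separately. For densities of CBI processes whose diffusion part may vanish, see \cite{CLP,FJR-dens}.

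We replace these steps by one computation. The model equation $z'=-z^2$, for $z=r\e^{\ii\theta}$ in the right half-plane, gives
\[
(\log r)'=-\re z\qquad\text{and}\qquad(\log r-\cos\theta)'=-r(\cos\theta+\sin^2\theta)\leq-r.
\]
The identity is the classical way to integrate the equation of the Cox--Ingersoll--Ross process. The inequality makes it stable under perturbation. It bounds $\int r\,\dd t$, which controls the error terms, and it bounds $r(t)$ independently of $r(0)$. For real initial data, a bound of the latter kind is familiar from Grey's condition \cite{Grey}.

\subsection{Ergodicity in total variation}

Assume now that
\begin{equation}\label{eq:subcritical}
\text{all eigenvalues of $\beta$ have negative real part and }\int_{\{\|\xi\|>1\}}\log\|\xi\|\,\nu(\dd\xi)<\infty.
\end{equation}
Jin, Kremer and R\"udiger \cite[Theorem 2.7]{JKR} proved that there is then a unique invariant distribution $\pi$, and that $P_t(x,\cdot)\to\pi$ weakly for every $x$. We write $\|\varrho-\varrho'\|_{TV}=\sup_A|\varrho(A)-\varrho'(A)|$.

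\begin{thm}\label{thm:ergodic}
Suppose that \eqref{eq:subcritical} and the hypotheses of Theorem \ref{thm:density} hold.
\begin{enumerate}
\item[(a)] $\pi$ has a density $f^\pi$, and $\partial^{\tq}f^\pi\in C_0(D)$ for every $\tq$ satisfying \eqref{eq:index}.
\item[(b)] There are $c,\gamma,C>0$ such that, for $t\geq1$ and $x\in D$,
\[
\|P_t(x,\cdot)-\pi\|_{TV}\leq C\int_D\Big(1\wedge\e^{-ct}(\|x\|+\|y\|)\Big)^{\gamma}\pi(\dd y).
\]
In particular, $P_t(x,\cdot)\to\pi$ in total variation.
\item[(c)] If $\int_{\{\|\xi\|>1\}}\|\xi\|^\kappa\nu(\dd\xi)<\infty$ for some $\kappa>0$, then for every sufficiently small $\gamma>0$ there is $C_\gamma$ such that
\[
\|P_t(x,\cdot)-\pi\|_{TV}\leq C_\gamma\,\e^{-c\gamma t}(1+\|x\|)^\gamma,\qquad t\geq0,\ x\in D.
\]
\end{enumerate}
\end{thm}

Part (a) contains the assertions on $f^\pi$ in \cite[Theorem 1.3]{FJKR}. The remaining assertion of that theorem is the bound
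\begin{equation}\label{eq:false}
\|P_t(x,\cdot)-\pi\|_{TV}\leq C\e^{-ct}\big(1+\log(1+\|x\|)\big),\qquad t\geq0,\ x\in D,
\end{equation}
with no moment condition beyond \eqref{eq:subcritical}. We do not prove \eqref{eq:false}, because it is false. Example \ref{exa} shows that the dependence on $x$ fails even without jumps. It also shows that a logarithmic moment does not give an exponential rate for fixed $x$. Parts (b) and (c) take the place of \eqref{eq:false}.

Exponential ergodicity under power moments was obtained for other classes of affine processes in \cite{MSV,ZG}. Coupling proofs are available in dimension one \cite{LM} and for $m=n=1$ \cite{CL}. The argument in \cite{FJKR} uses a Harris-type theorem, whereas we read the convergence off \eqref{eq:density}. We borrow two ideas: linearizing the Riccati equations at the origin, from \cite{JKR}, and removing $\nu$ by convolution, from \cite{FJKR,FJR-W}.

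\subsection{Structure of the work}

Section \ref{sec:estimate} contains the estimate for the characteristic function. Theorem \ref{thm:density} and Theorem \ref{thm:ergodic}(a) follow from it in Section \ref{sec:density}. Section \ref{sec:ergodic}, which is not needed for the regularity results, treats the convergence to $\pi$ and the counterexample.

\section{Estimate on the characteristic function}\label{sec:estimate}

\subsection{Main statement}

Since $\psi(t,\ii u)\in\cU$, the modulus of the characteristic function of $P_t(x,\cdot)$ is at most $\e^{\re\phi(t,\ii u)}$ for every $x\in D$.

\begin{thm}\label{thm:estimate}
Suppose that $\cK$ has rank $n$ and that $\alpha_{i,ii}>0$ for all $i\in I$. Let $0<t_0<t_1$, $\eta>0$ and $k\in\N_0$. Then there are $C,\delta>0$ such that, for all $t\in[t_0,t_1]$ and $u\in\R^d$,
\begin{equation}\label{eq:estimate}
\big(1+\|\psi(t,\ii u)\|\big)^k\,\e^{\re\phi(t,\ii u)}\leq C\,\e^{-\delta\|u_J\|^2}\prod_{i\in I}(1+|u_i|)^{\eta-\lambda_i}.
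\end{equation}
\end{thm}

\subsection{Two lemmas}

The first lemma identifies $\alpha_{i,ii}w_i^2$ as the leading term of $R_i$.

\begin{lem}\label{lem:R}
For every $\varepsilon>0$ there is $A\geq1$ such that
\[
|R_i(w)-\alpha_{i,ii}w_i^2|\leq\varepsilon|w_i|^2+A\big(1+\|w_I\|+\|w_J\|^2\big),\qquad w\in\cU,\ i\in I.
\]
\end{lem}

\begin{proof}
By Definition \ref{def:adm}(ii), the polynomial part of $R_i(w)-\alpha_{i,ii}w_i^2$ is bounded by a multiple of $|w_i|\|w_J\|+\|w_J\|^2+\|w\|$. Young's inequality gives the required bound for this part.

On $\{\re\zeta\leq0\}$, the function $h(\zeta)=\e^\zeta-1-\zeta$ satisfies $|h'(\zeta)|\leq2\wedge|\zeta|$. So it is $2$-Lipschitz, and $|h(\zeta)|\leq2(|\zeta|\wedge|\zeta|^2)$. Let $v\in\cU$ be $w$ with the coordinates in $I\setminus\{i\}$ set to zero. Then
\[
\int|h(\langle w,\xi\rangle)|\,\mu_i(\dd\xi)\leq2\|w_I\|\sum_{k\in I\setminus\{i\}}\int\xi_k\,\mu_i(\dd\xi)+2\int\big(\|v\|\|\xi\|\big)\wedge\big(\|v\|\|\xi\|\big)^2\mu_i(\dd\xi).
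\]
By Definition \ref{def:adm}(iv), the sum is finite and the last integral is locally bounded in $v$. By dominated convergence, that integral is $o(\|v\|^2)$ as $\|v\|\to\infty$. Since $\|v\|^2=|w_i|^2+\|w_J\|^2$, the claim follows.
\end{proof}

The second lemma is the core of the paper.

\begin{lem}\label{lem:key}
Suppose that $m\geq1$ and $\alpha_*:=\min_{i\in I}\alpha_{i,ii}>0$. Let $0<t_0<t_1$ and $\eta>0$, and write $L(u)=\sum_{k\in I}\log(1+|u_k|)$. Then there is $C$ such that, for $t\in[t_0,t_1]$, $u\in\R^d$ and $i\in I$,
\begin{align}
|\psi_i(t,\ii u)|&\leq\e^{C(1+\|u_J\|)},\label{eq:upper}\\
\alpha_{i,ii}\int_0^t\re\psi_i(s,\ii u)\,\dd s&\leq-\log(1+|u_i|)+\eta L(u)+C(1+\|u_J\|).\label{eq:integral}
\end{align}
\end{lem}

\begin{proof}
Fix $\varepsilon=\min\{1,\alpha_*/(8m),\eta\alpha_*/4\}$ and take $A$ from Lemma \ref{lem:R}. All times below lie in $[0,t_1]$, and constants do not depend on $u$ or on time. Write $\psi=\psi(t,\ii u)$ and set
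\[
M=A/\varepsilon+\|u_J\|,\qquad z_i=M-\psi_i=r_i\e^{\ii\theta_i},\qquad S=\sum_{i\in I}r_i.
\]
As $\re\psi_i\leq0$, we have $r_i\geq M\geq1$ and $r_i\geq|\psi_i|$. We may take $|\theta_i|<\pi/2$, and then $r_i$ and $\theta_i$ are $C^1$ in $t$. Also $\|\psi_I\|\leq S$ and $\|\psi_J\|\leq CM$.

\emph{Step 1: Polar coordinates.} Define $E_i$ by $z_i'/z_i=-\alpha_{i,ii}z_i+E_i$, that is,
\begin{equation}\label{eq:polar}
(\log r_i)'=-\alpha_{i,ii}r_i\cos\theta_i+\re E_i,\qquad\theta_i'=-\alpha_{i,ii}r_i\sin\theta_i+\im E_i.
\end{equation}
By \eqref{eq:riccati}, $z_iE_i=\alpha_{i,ii}(z_i^2-\psi_i^2)-(R_i(\psi)-\alpha_{i,ii}\psi_i^2)$. Here $|z_i^2-\psi_i^2|=M|z_i-\psi_i|\leq2Mr_i$. Lemma \ref{lem:R} and $A/M\leq\varepsilon$ therefore give
\begin{equation}\label{eq:error}
|E_i|\leq2\alpha_{i,ii}M+\varepsilon r_i+\frac AM\big(1+S+CM^2\big)\leq2\varepsilon S+CM.
\end{equation}

\emph{Step 2: The differential inequality.} Let
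\[
W=\sum_{i\in I}\big(\log r_i+1-\cos\theta_i\big),\qquad\text{so that}\qquad0\leq\log r_i\leq W\leq m(1+\log S).
\]
Since $\cos\theta_i+\sin^2\theta_i\geq1$, it follows from \eqref{eq:polar}, \eqref{eq:error} and $4m\varepsilon\leq\alpha_*/2$ that
\begin{equation}\label{eq:W}
W'\leq-\sum_{i\in I}\alpha_{i,ii}r_i\big(\cos\theta_i+\sin^2\theta_i\big)+2\sum_{i\in I}|E_i|\leq-\frac{\alpha_*}2S+C_1M.
\end{equation}

\emph{Step 3: Proof of \eqref{eq:upper}.} Put $V=(W-C_1Mt)/m$, so that $S\geq\e^{V-1}$. By \eqref{eq:W},
\[
(\e^{-V})'\geq\frac{\alpha_*}{2m}S\e^{-V}\geq\frac{\alpha_*}{2m\e}.
\]
Thus $\e^{-V(t)}\geq\alpha_*t/(2m\e)$, whatever the initial value. Hence
\begin{equation}\label{eq:r}
\log r_i(t)\leq W(t)\leq CM,\qquad t\in[t_0,t_1].
\end{equation}
This proves \eqref{eq:upper}, because $|\psi_i|\leq r_i$ and $M\leq C(1+\|u_J\|)$.

\emph{Step 4: Proof of \eqref{eq:integral}.} From $r_i(0)=|M-\ii u_i|$ we get
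\[
\tfrac12(1+|u_i|)\leq r_i(0)\leq M(1+|u_i|),
\]
and so $W(0)\leq L(u)+mM$. Integrating \eqref{eq:W} and using $W\geq0$ yields
\[
\int_0^tS\,\dd s\leq\frac2{\alpha_*}L(u)+CM.
\]
Since $\re\psi_i=M-r_i\cos\theta_i$, the first equation in \eqref{eq:polar}, together with \eqref{eq:error} and \eqref{eq:r}, gives
\begin{align*}
\alpha_{i,ii}\int_0^t\re\psi_i\,\dd s&=\alpha_{i,ii}Mt+\log r_i(t)-\log r_i(0)-\int_0^t\re E_i\,\dd s\\
&\leq-\log(1+|u_i|)+\frac{4\varepsilon}{\alpha_*}L(u)+CM
\end{align*}
for $t\in[t_0,t_1]$. As $4\varepsilon/\alpha_*\leq\eta$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:estimate}}

\begin{proof}
For $w\in\cU$, the integrand in $F(w)$ has nonpositive real part. Hence
\begin{equation}\label{eq:rephi}
\re\phi(t,\ii u)\leq-\int_0^t\big\|a_{JJ}^{1/2}\e^{s\beta_{JJ}^\top}u_J\big\|^2\dd s+\sum_{i\in I}b_i\int_0^t\re\psi_i(s,\ii u)\,\dd s.
\end{equation}
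Suppose that $a_{JJ}\e^{s\beta_{JJ}^\top}u_J$ vanishes on $[0,t_0]$. Differentiating repeatedly at $s=0$ gives $u_J^\top\cK=0$, so $u_J=0$. The first integral in \eqref{eq:rephi} is therefore at least $2\delta\|u_J\|^2$ for some $\delta>0$ and all $t\geq t_0$.

Now apply \eqref{eq:integral} with $\eta/(1+\sum_i\lambda_i)$ in place of $\eta$, multiply by $\lambda_i$ and sum over $i\in I$. We obtain
\[
\re\phi(t,\ii u)\leq-2\delta\|u_J\|^2+\sum_{i\in I}(\eta-\lambda_i)\log(1+|u_i|)+C(1+\|u_J\|).
\]
By \eqref{eq:upper} and the formula for $\psi_J$, we also have $(1+\|\psi(t,\ii u)\|)^k\leq\e^{C(1+\|u_J\|)}$. Since $C(1+\|u_J\|)-\delta\|u_J\|^2$ is bounded above, \eqref{eq:estimate} follows.
\end{proof}

\section{Existence and regularity of densities}\label{sec:density}

\subsection{Proof of Theorem \ref{thm:density}}

\begin{proof}
Let $\tq$ satisfy \eqref{eq:index}; note that $\tq=0$ does. Choose $\eta>0$ with $\tilde q_i+\eta-\lambda_i<-1$ for all $i\in I$. Applying $\partial_x^{\bq}\partial_y^{\tq}$ to the integrand in \eqref{eq:density} multiplies it by $\psi(t,\ii u)^{\bq}(-\ii u)^{\tq}$. By Theorem \ref{thm:estimate}, for $(t,x,y)\in[t_0,t_1]\times D\times D$ the result is bounded in modulus by
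\begin{equation}\label{eq:majorant}
C(1+\|u_J\|)^{|\tq|}\,\e^{-\delta\|u_J\|^2}\prod_{i\in I}(1+|u_i|)^{\tilde q_i+\eta-\lambda_i}.
\end{equation}
This function of $u$ is integrable over $\R^d$.

For $\bq=\tq=0$, Fourier inversion shows that \eqref{eq:density} is a density of $P_t(x,\cdot)$. In general, dominated convergence allows us to differentiate under the integral, and it shows that the derivatives are jointly continuous. They are bounded by the integral of \eqref{eq:majorant}, and they vanish as $\|y\|\to\infty$ by the Riemann--Lebesgue lemma.

Finally, if $x_l\to x$, then the probability densities $f_t(x_l,\cdot)$ converge pointwise to the probability density $f_t(x,\cdot)$. By Scheff\'e's lemma they converge in $L^1(D)$.
\end{proof}

\subsection{The density of the invariant measure}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}(a)]
By invariance, $f^\pi(y)=\int_Df_1(x,y)\,\pi(\dd x)$ is a density of $\pi$. By Theorem \ref{thm:density}(b), the derivatives $\partial_y^{\tq}f_1(x,\cdot)$ belong to $C_0(D)$ and are bounded uniformly in $x$. The assertion follows by dominated convergence.
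\end{proof}

\section{Ergodicity in the total variation norm}\label{sec:ergodic}

We first record what subcriticality implies for small frequencies.

\begin{lem}\label{lem:small}
Assume \eqref{eq:subcritical}. There are $\rho,c,C>0$ such that
\begin{equation}\label{eq:stable}
\|\psi(t,\ii u)\|\leq C\e^{-ct}\|u\|,\qquad t\geq0,\ \|u\|\leq\rho.
\end{equation}
If $\int_{\{\|\xi\|>1\}}\|\xi\|^\kappa\nu(\dd\xi)<\infty$ for some $\kappa\in(0,1]$, then, for a possibly larger $C$,
\begin{equation}\label{eq:tail}
P_t(0,\{\|y\|>r\})\leq Cr^{-\kappa},\qquad t\geq0,\ r>0.
\end{equation}
\end{lem}

\begin{proof}
The integral in $R_i(w)$ is bounded by $2\|w\|\int\|\xi\|\wedge(\|w\|\|\xi\|^2)\,\mu_i(\dd\xi)$, which is $o(\|w\|)$ as $w\to0$. As $\beta_{IJ}=0$, the Riccati equations read $\partial_t\psi=\beta^\top\psi+o(\|\psi\|)$ near the origin. The matrix $G=\int_0^\infty\e^{s\beta}\e^{s\beta^\top}\dd s$ is positive definite, and $\beta G+G\beta^\top=-\mathrm{Id}$. Hence
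\[
\partial_t\langle\bar\psi,G\psi\rangle=-\|\psi\|^2+o(\|\psi\|^2),
\]
which gives \eqref{eq:stable}.

Under the moment condition, $|F(w)|\leq C\|w\|^\kappa$ on bounded subsets of $\cU$. Indeed, the integrand in $F(w)$ is bounded by $\|w\|^2\|\xi\|^2+\|w\|\sum_{i\in I}\xi_i$ for $\|\xi\|\leq1$, and by $2(\|w\|\|\xi\|)^\kappa$ otherwise. So \eqref{eq:stable} yields
\[
|1-\e^{\phi(t,\ii u)}|\leq|\phi(t,\ii u)|\leq C\|u\|^\kappa,\qquad t\geq0,\ \|u\|\leq\rho.
\]
Every probability measure $\varrho$ on $\R$ satisfies the truncation inequality
\[
\varrho(\{|y|>r\})\leq\frac r2\int_{-2/r}^{2/r}\big(1-\re\hat\varrho(s)\big)\,\dd s.
\]
Applied to each marginal of $P_t(0,\cdot)$, it gives \eqref{eq:tail} for large $r$. For the remaining $r$ it suffices to enlarge $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}(b) and (c)]
Take $\rho$ and $c$ from Lemma \ref{lem:small}. We claim that there are $\gamma,C>0$ with
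\begin{equation}\label{eq:twopoint}
\|P_t(x,\cdot)-P_t(0,\cdot)\|_{TV}\leq C\big(1\wedge\e^{-ct}\|x\|\big)^\gamma,\qquad t\geq1,\ x\in D.
\end{equation}
By \eqref{eq:affine}, $P_t(x,\cdot)$ is the convolution of the kernel with parameters $(a,\alpha,b,\beta,0,\mu)$, started at $x$, and the kernel with parameters $(0,\alpha,0,\beta,\nu,\mu)$, started at $0$. Convolution with a fixed probability measure does not increase total variation distances. In proving \eqref{eq:twopoint} we may thus assume $\nu=0$, so that \eqref{eq:tail} holds with $\kappa=1$.

Let $x\neq0$ and $\tau=\e^{-ct}\|x\|$. The function $\chi(u)=\e^{\langle x,\psi(t,\ii u)\rangle}$ is a characteristic function, as one sees by taking $a$, $b$ and $\nu$ to be zero in \eqref{eq:affine}. Put $N=\lfloor\|u\|/\rho\rfloor+1$. From $1-\cos Ns\leq N^2(1-\cos s)$ and \eqref{eq:stable} we get
\[
|1-\chi(u)|^2\leq2\big(1-\re\chi(u)\big)\leq2N^2|1-\chi(u/N)|\leq C\tau(1+\|u\|)^2.
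\]
Choose $\sigma\in(0,1]$ with $\sigma<\lambda_i-1$ for all $i\in I$. Since $|1-\chi|\leq2$, it follows that $|1-\chi(u)|\leq C\tau^{\sigma/2}(1+\|u\|)^\sigma$. Moreover, $\re\phi(t,\ii u)$ is nonincreasing in $t$, because $\re F\leq0$ on $\cU$. By \eqref{eq:density} and Theorem \ref{thm:estimate}, for $t\geq1$,
\[
\sup_{y\in D}|f_t(x,y)-f_t(0,y)|\leq C\tau^{\sigma/2}\int_{\R^d}(1+\|u\|)^\sigma\e^{\re\phi(1,\ii u)}\,\dd u\leq C\tau^{\sigma/2}.
\]
We use this on $\{\|y\|\leq r\}$ and \eqref{eq:tail} on the complement:
\[
\|P_t(x,\cdot)-P_t(0,\cdot)\|_{TV}=\int_D\big(f_t(0,y)-f_t(x,y)\big)^+\dd y\leq C\big(\tau^{\sigma/2}r^d+r^{-1}\big).
\]
The choice $\gamma=\sigma/(2d+2)$ and $r=\tau^{-\gamma}$ proves \eqref{eq:twopoint}, since the distance never exceeds one.

For general $\nu$, invariance of $\pi$ gives
\[
\|P_t(x,\cdot)-\pi\|_{TV}\leq\|P_t(x,\cdot)-P_t(0,\cdot)\|_{TV}+\int_D\|P_t(y,\cdot)-P_t(0,\cdot)\|_{TV}\,\pi(\dd y).
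\]
Together with \eqref{eq:twopoint}, this proves (b). The bound in (b) remains true if $\gamma$ is decreased.

In (c) we may assume $\kappa\leq1$. By weak convergence, \eqref{eq:tail} also holds for $\pi$, so $\int\|y\|^\gamma\pi(\dd y)<\infty$ for $\gamma<\kappa$. Now (c) follows from (b) for $t\geq1$, and it is trivial for $t<1$.
\end{proof}

We close with the counterexample to \eqref{eq:false}.

\begin{exa}\label{exa}
Let $m=1$, $n=0$, $\alpha_{1,11}=1$, $b=2$, $\beta=-1$ and $\mu_1=0$. For any admissible $\nu$ with a logarithmic moment, the hypotheses of \cite[Theorem 1.3]{FJKR} hold with $p=0$. Here $R_1(w)=w^2-w$, so $\psi(t,-1)=-v_t$ with $v_t=1/(2\e^t-1)$. Set
\[
\ell=\int_D\e^{-y}\pi(\dd y)=\exp\Big(\int_0^\infty F(-v_s)\,\dd s\Big)>0.
\]
Testing against the function $\e^{-y}$ gives
\[
\|P_t(x,\cdot)-\pi\|_{TV}\geq\big|\e^{\phi(t,-1)-xv_t}-\ell\big|.
\]

(i) Take $\nu=0$ and $x=\e^{2t}$. Then the distance is at least $\ell-\exp(-\e^t/2)$, which tends to $\ell>0$. The right-hand side of \eqref{eq:false} tends to zero, so \eqref{eq:false} fails.

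(ii) Take $x=0$, and let $\nu$ be the measure on $[\e,\infty)$ with $\nu([r,\infty))=(\log r)^{-2}$ for $r\geq\e$. It has a finite logarithmic moment. Since $v_s\geq\e^{-s-1}$,
\[
-F(-v_s)\geq\int\big(1-\e^{-v_s\xi}\big)\nu(\dd\xi)\geq\frac12\,\nu\big([\e^{s+1},\infty)\big)=\frac1{2(s+1)^2}.
\]
Consequently
\[
\|P_t(0,\cdot)-\pi\|_{TV}\geq\ell\Big(\exp\Big(-\int_t^\infty F(-v_s)\,\dd s\Big)-1\Big)\geq\frac{\ell}{2(t+1)},
\]
and there is no exponential rate.
\end{exa}

The step of \cite[Section 4]{FJKR} that leads to \eqref{eq:false} amounts to the inequality $\log(1+sr)\leq Cs(1+\log(1+r))$ with $s=\e^{-ct}$. This fails for $r=s^{-2}$ as $s\to0$.

\begin{thebibliography}{99}

\bibitem{CLP} M.~Chazal, R.~Loeffen and P.~Patie, \emph{Smoothness of continuous state branching with immigration semigroups}, J. Math. Anal. Appl. \textbf{459} (2018), 619--660.

\bibitem{CL} S.~Chen and Z.~Li, \emph{Strong Feller and ergodic properties of the $(1+1)$-affine process}, J. Appl. Probab. \textbf{60} (2023); arXiv:2104.12065.

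\bibitem{DFS} D.~Duffie, D.~Filipovi\'c and W.~Schachermayer, \emph{Affine processes and applications in finance}, Ann. Appl. Probab. \textbf{13} (2003), 984--1053.

\bibitem{FMS} D.~Filipovi\'c, E.~Mayerhofer and P.~Schneider, \emph{Density approximations for multivariate affine jump-diffusion processes}, J. Econometrics \textbf{176} (2013), 93--111.

\bibitem{FJKR} M.~Friesen, P.~Jin, J.~Kremer and B.~R\"udiger, \emph{Regularity of transition densities and ergodicity for affine jump-diffusion processes}, arXiv:2006.10009 (2020).

\bibitem{FJR-dens} M.~Friesen, P.~Jin and B.~R\"udiger, \emph{Existence of densities for multi-type CBI processes}, arXiv:1810.00400 (2018).

\bibitem{FJR-W} M.~Friesen, P.~Jin and B.~R\"udiger, \emph{Stochastic equation and exponential ergodicity in Wasserstein distances for affine processes}, Ann. Appl. Probab. \textbf{30} (2020), 2165--2195.

\bibitem{Grey} D.~R. Grey, \emph{Asymptotic behaviour of continuous time, continuous state-space branching processes}, J. Appl. Probab. \textbf{11} (1974), 669--677.

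\bibitem{JKR} P.~Jin, J.~Kremer and B.~R\"udiger, \emph{Existence of limiting distribution for affine processes}, J. Math. Anal. Appl. \textbf{486} (2020), 123912; arXiv:1812.05402.

\bibitem{LM} Z.~Li and C.~Ma, \emph{Asymptotic properties of estimators in a stable Cox--Ingersoll--Ross model}, Stochastic Process. Appl. \textbf{125} (2015), 3196--3233.

\bibitem{MSV} E.~Mayerhofer, R.~Stelzer and J.~Vestweber, \emph{Geometric ergodicity of affine processes on cones}, arXiv:1811.10542 (2018).

\bibitem{ZG} X.~Zhang and P.~W. Glynn, \emph{Affine jump-diffusions: stochastic stability and limit theorems}, arXiv:1811.00122 (2018).

\end{thebibliography}

\end{document}
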